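\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newcommand{\non}{\nonumber}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\sh}{\mathop{\rm sh}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{{\cal T}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
\LARGE The Ground State of a Twisted Spin Chain
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5in}

\begin{abstract}
We prove that the ground state of the closed antiferromagnetic spin $1/2$
Heisenberg (XXX or XXZ) chain is the expected Bethe state with real roots, for
every length, magnetization and real twist. This includes the frustrated chains
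of odd length, for which we obtain the conjectured ``$k$-rule''. The lowest
level is crossed only at half a flux quantum, even if the twist is complex.
\end{abstract}

\end{titlepage}

\section{Introduction}

The algebraic Bethe Ansatz, as presented in Nepomechie's primer \cite{primer},
turns solutions of the Bethe Ansatz equations into eigenvectors of the
Heisenberg Hamiltonian. It does not say which solution gives the ground state.
Yang and Yang \cite{yy} answered this question when the Hamiltonian can be
given nonpositive off-diagonal elements by rotating spins, so that the
Perron-Frobenius theorem forbids level crossings.\footnote{For modern
treatments of this case, see \cite{kozlowski}, \cite{dkkmt}.} That condition
fails for the antiferromagnetic chain with an odd number of sites, and it
fails for a chain with a general twist. The usual practice there is to take
the ground-state quantum numbers from free fermions or from numerical work
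(see, e.g., \cite{abb}, \cite{ss}).

For odd chains, B\"arwinkel, Hage, Schmidt and Schnack \cite{bhss} conjectured
a ``$k$-rule'' for the momentum and degeneracy of the lowest state at each
magnetization, and posed its proof as an open problem.\footnote{Their rule is
for arbitrary spin. They prove it for one magnon, in a weakened form for two
magnons, and for the spin $1/2$ XY chain. For the absolute ground state of the
spin $1/2$ Heisenberg chain they read it off from the Bethe Ansatz, taking the
quantum numbers of that state as given.} The closest rigorous result that we
know is due to Hakobyan \cite{hakobyan}. For reflection-symmetric spin $1/2$
ladders, of which the uniform odd chain is an example, he proved uniqueness
and ordering of the lowest levels within each reflection sector. The momenta
are quoted there from the exact solution.

Here we settle the spin $1/2$ problem for every anisotropy $\Delta>0$, every
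length $N\ge3$ and every magnetization. We show that the Perron-Frobenius
eigenvalue remains simple and lowest for all complex twists up to half a flux
quantum (Theorem \ref{main}), and that for real twists it belongs to an
explicit Bethe state (Theorem \ref{bethe}). The $k$-rule follows, as does an
integral representation of the energy as a function of the twist. Along the
way we obtain the Lieb-Mattis ordering \cite{lm} for odd chains with arbitrary
antiferromagnetic couplings, with no symmetry assumed (Theorem \ref{odd}).

\section{Twisted spin chain}

We define the model, solve it for one down spin, and then state what happens
for $M$ down spins.

\subsection{Hamiltonian}

Let $\sigma^{\pm}=\frac12(\sigma^{x}\pm i\sigma^{y})$ and
$n_{j}=\frac12(1-\sigma^{z}_{j})$. Denote by $V_{M}$ the space of states with
$M$ down spins. Throughout, $N\ge3$, $1\le M\le N-1$ and $J>0$. The
Hamiltonian is
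\be
H(\phi)&=&{J\over2}\sum_{j=1}^{N-1}
\left(\sigma^{+}_{j}\sigma^{-}_{j+1}+\sigma^{-}_{j}\sigma^{+}_{j+1}\right)
+{J\over2}\left(\kappa\,\sigma^{+}_{N}\sigma^{-}_{1}
+\kappa^{-1}\sigma^{-}_{N}\sigma^{+}_{1}\right)+H_{z}\,,\non\\
H_{z}&=&{J\Delta\over4}\sum_{j=1}^{N}
\left(\sigma^{z}_{j}\sigma^{z}_{j+1}-1\right)\,,\qquad
\kappa=(-1)^{N}e^{-i\phi}\,,
\label{H}
\ee
where site $N+1$ is site $1$. The closed chain of \cite{primer} has $\Delta=1$
and $\kappa=1$. It therefore corresponds to $\phi=0$ for even $N$, and to
$\phi=\pm\pi$ for odd $N$.

It is useful to spread the twist evenly over the bonds. Set
\be
X=\sum_{j=1}^{N}j\,n_{j}\,,\qquad G(\phi)=e^{i(\pi+\phi/N)X}\,,\qquad
K=\sum_{j=1}^{N}\sigma^{+}_{j}\sigma^{-}_{j+1}\,.
\ee
Each term of $K$ moves a down spin one step forward, which raises $X$ by $1$,
or by $1-N$ on the last bond. Hence
\be
\tilde H(\phi)\equiv G(\phi)^{-1}H(\phi)\,G(\phi)
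=-{J\over2}\left(e^{-i\phi/N}K+e^{i\phi/N}K^{\dagger}\right)+H_{z}\,.
\label{Htilde}
\ee
This operator commutes with the shift $\T$, which moves every spin one step
forward. With $U=e^{2\pi iX/N}$, we have on $V_{M}$
\be
U\tilde H(\phi)U^{-1}=\tilde H(\phi-2\pi)\,,\qquad
\T U\T^{-1}=e^{-2\pi iM/N}U\,.
\label{U}
\ee
Moreover, the complex conjugate of the matrix $\tilde H(\phi)$ is
$\tilde H(-\bar\phi)$, and reflecting the chain takes $\tilde H(\phi)$ to
$\tilde H(-\phi)$. Both operations preserve the sector $\T=1$.

We allow complex twists and write $\phi=\vartheta+ih$. We call an eigenvalue
of a matrix {\it dominant} if it is algebraically simple and its real part is
strictly larger than that of every other eigenvalue.

\subsection{One down spin}

For $M=1$ the eigenvectors of $\tilde H$ are plane waves. The real parts of
the energies are
\be
-J\Delta-J\cosh{h\over N}\,\cos{2\pi I-\vartheta\over N}\,,\qquad
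I=0\,,\ldots\,,N-1\,.
\ee
The level $I=0$ is strictly lowest throughout the strip $|\vartheta|<\pi$. On
each edge of the strip it ties with exactly one other level.

\subsection{$M$ down spins}

Our main result is that the same is true for interacting magnons.\footnote{At
$\phi=0$ this is the Perron-Frobenius theorem. For even $N$, $M=N/2$ and real
$\phi$, positivity is also available in the Temperley-Lieb loop
representation \cite{ps}. For free fermions, the behavior at complex twist is
related to the Harnack property of dimer spectral curves \cite{kos}.}

\begin{theorem}\label{main}
Let $\Delta>0$, and consider $H(\phi)$ on $V_{M}$.

(a) For $|\re\phi|<\pi$, the matrix $-H(\phi)$ has a dominant eigenvalue
$-E(\phi)$, which is holomorphic in $\phi$. Its eigenvector is $G(\phi)\psi$
with $\T\psi=\psi$.

(b) For $\re\phi=\pm\pi$, exactly two eigenvalues of $H(\phi)$, counted with
multiplicity, have the smallest real part. They are complex conjugates. For
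$\phi=\pm\pi$, the ground states of $H(\pi)=H(-\pi)$ are spanned by
$G(\pi)\psi_{+}$ and $G(-\pi)\psi_{-}$, with $\T\psi_{\pm}=\psi_{\pm}$.
\end{theorem}

We shall work from the edges of the strip inward. Section 3 supplies a
positivity property on the edges, where the chain is most frustrated. Section
4 carries it into the interior.

\section{Two copies of a frustrated chain}

Neither translation invariance nor integrability is needed in this Section.

\subsection{One copy}

Introduce Jordan-Wigner fermions
$c^{\dagger}_{j}=\sigma^{-}_{j}\prod_{l<j}\sigma^{z}_{l}$. On $V_{m}$ we have
\be
\sigma^{+}_{j}\sigma^{-}_{j+1}=c^{\dagger}_{j+1}c_{j}\quad(j<N)\,,\qquad
\sigma^{+}_{N}\sigma^{-}_{1}=(-1)^{m-1}c^{\dagger}_{1}c_{N}\,.
\label{JW}
\ee
We fix $M$, and consider on the whole Fock space the operator
\be
W=\sum_{j=1}^{N}\left(p_{j}\,c^{\dagger}_{j+1}c_{j}
+q_{j}\,c^{\dagger}_{j}c_{j+1}-v_{j}\,n_{j}n_{j+1}+u_{j}\,n_{j}\right)\,,
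\qquad c_{N+1}=(-1)^{M}c_{1}\,,
\label{W}
\ee
where $p_{j},q_{j},v_{j}>0$ and $u_{j}$ is real. Let $W_{m}$ be its
restriction to $V_{m}$. By (\ref{JW}), the hopping elements of $W_{M}$ are
negative on the last bond and positive on all the others. Those of
$W_{M\pm1}$ are all positive.

\begin{lemma}\label{twocopies}
Let $w_{1},w_{2},\ldots$ be the eigenvalues of $W_{M}$, with multiplicity, in
order of decreasing real part. Let $b_{\pm}$ be the largest real part of an
eigenvalue of $W_{M\pm1}$. Then
\be
\re w_{2}>\re w_{3}\,,\qquad \re\,(w_{1}+w_{2})>b_{+}+b_{-}\,.
\label{gap}
\ee
\end{lemma}

\subsection{Two copies}

We prove the Lemma by finding a basis in which two uncoupled copies of the
chain have no sign problem.\footnote{Passing to the sum and difference of two
copies is Ginibre's device \cite{ginibre}. Controlling a second eigenvalue
through the antisymmetric square goes back to Gantmacher and Krein \cite{gk}.
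The basis below is a fermionic counterpart of the basis of Hakobyan
\cite{hakobyan}, who also has partial results for periodic ladders. We apply
it to uncoupled copies which need not be Hermitian or reflection-symmetric.}
Let $c'_{j}$ be a second set of fermions, anticommuting with the first, and
let $W'$ be the corresponding copy of $W$. Define new fermions $e_{j}$,
$o_{j}$ by
\be
c_{j}={e_{j}+io_{j}\over\sqrt2}\,,\qquad
c'_{j}={e_{j}-io_{j}\over\sqrt2}\,.
\ee
They obey the same boundary condition as $c_{j}$. We have
\be
n_{j}={\nu_{j}+d_{j}\over2}\,,\quad n'_{j}={\nu_{j}-d_{j}\over2}\,,\quad
\nu_{j}=e^{\dagger}_{j}e_{j}+o^{\dagger}_{j}o_{j}\,,\quad
d_{j}=i(e^{\dagger}_{j}o_{j}-o^{\dagger}_{j}e_{j})\,.
\ee
Multiplying out and anticommuting, one finds
\be
-d_{j}d_{j+1}=Y_{j}+Y_{j}^{\dagger}\,,\qquad
Y_{j}=(e^{\dagger}_{j}e^{\dagger}_{j+1})(o_{j+1}o_{j})
+(e^{\dagger}_{j}e_{j+1})(o^{\dagger}_{j+1}o_{j})\,.
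\ee
Therefore $\W=W+W'$ is given by
\be
\W&=&\sum_{j=1}^{N}\Big[\,
p_{j}(e^{\dagger}_{j+1}e_{j}+o^{\dagger}_{j+1}o_{j})
+q_{j}(e^{\dagger}_{j}e_{j+1}+o^{\dagger}_{j}o_{j+1})\non\\
&&\qquad+\,{v_{j}\over2}(Y_{j}+Y^{\dagger}_{j})
-{v_{j}\over2}\nu_{j}\nu_{j+1}+u_{j}\nu_{j}\Big]\,.
\label{WW}
\ee
It preserves the space ${\cal K}$ with orthonormal basis
\be
e^{\dagger}_{x_{1}}\cdots e^{\dagger}_{x_{m}}\,
o^{\dagger}_{y_{1}}\cdots o^{\dagger}_{y_{l}}|0\rangle\,,\qquad
m+l=2M\,,\quad m\equiv l\equiv M+1\pmod 2\,,
\label{basis}
\ee
where $x_{1}<\cdots<x_{m}$ and $y_{1}<\cdots<y_{l}$.

{\it Signs.} We claim that $e^{\dagger}_{j+1}e_{j}$ and
$e^{\dagger}_{j}e^{\dagger}_{j+1}$, acting on ordered products with
$m\equiv M+1$, have matrix elements $0$ or $1$. This is clear for $j<N$. For
$j=N$, restoring the order produces a sign $(-1)^{m-1}$ in the first case and
$(-1)^{m+1}$ in the second, and either one cancels the sign $(-1)^{M}$ from
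the boundary condition. The same then holds for the adjoints. It also holds
for the $o$'s, because $o$ bilinears commute with the $e$'s. Thus all
off-diagonal elements of $\W$ in the basis (\ref{basis}) are nonnegative.

{\it Irreducibility.} The hopping terms connect all basis vectors with given
$(m,l)$. If $l\ge2$ and $m\le N-2$, we can arrange that two neighboring sites
are occupied by $o$'s and free of $e$'s. The first term of $Y_{j}$ then leads
to $(m+2,l-2)$, and its adjoint leads back. Hence $\W$ is irreducible on
${\cal K}$. By the Perron-Frobenius theorem, it has a dominant eigenvalue,
whose eigenvector $\Xi$ has strictly positive components.

{\it Location of $\Xi$.} The states with $2M$ particles form the space
$\bigoplus_{r}V_{M+r}\otimes V_{M-r}$. The exchange $c\leftrightarrow c'$
fixes $e$ and reverses the sign of $o$, so ${\cal K}$ is its eigenspace with
eigenvalue $(-1)^{M+1}$. On $V_{M}\otimes V_{M}$ the exchange acts as
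$(-1)^{M}$ times the permutation of the two factors. It also interchanges the
terms $r$ and $-r$. Consequently
\be
{\cal K}\cong\Lambda^{2}V_{M}\ \oplus\
\bigoplus_{r\ge1}V_{M+r}\otimes V_{M-r}\,.
\label{split}
\ee
The summands are mutually orthogonal and invariant under $\W$. Since its
eigenvalue is simple, $\Xi$ lies in one of them. To see which, consider
\be
\Xi_{0}=(e^{\dagger}_{1}e^{\dagger}_{2}+o^{\dagger}_{1}o^{\dagger}_{2})\,
e^{\dagger}_{3}\cdots e^{\dagger}_{M+1}\,
o^{\dagger}_{3}\cdots o^{\dagger}_{M+1}|0\rangle\,.
\ee
This is the sum of two of the vectors (\ref{basis}), so it is not orthogonal
to $\Xi$. On the other hand,
\be
e^{\dagger}_{1}e^{\dagger}_{2}+o^{\dagger}_{1}o^{\dagger}_{2}
=c^{\dagger}_{1}c'^{\dagger}_{2}+c'^{\dagger}_{1}c^{\dagger}_{2}\,,\qquad
e^{\dagger}_{j}o^{\dagger}_{j}\propto c^{\dagger}_{j}c'^{\dagger}_{j}\,,
\ee
so $\Xi_{0}$ has $M$ particles in each copy. Hence $\Xi\in\Lambda^{2}V_{M}$.

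The eigenvalues of $\W$ on $\Lambda^{2}V_{M}$ are $w_{a}+w_{b}$ with $a<b$,
so the dominant one is $w_{1}+w_{2}$. Comparing it with $w_{1}+w_{3}$, and
with the eigenvalues on the summand $r=1$, we obtain (\ref{gap}). $\Box$

\subsection{Odd chains with arbitrary couplings}

The Lemma has a direct application to the Heisenberg chain.

\begin{theorem}\label{odd}
Let $N$ be odd, and let
$H=\frac14\sum_{j=1}^{N}J_{j}(\vec\sigma_{j}\cdot\vec\sigma_{j+1}-1)$ with all
$J_{j}>0$. Denote its levels on $V_{M}$ by $E_{1}(M)\le E_{2}(M)\le\cdots$.
For $1\le M<N/2$,
\be
E_{2}(M)<E_{3}(M)\,,\qquad E_{2}(M)<E_{1}(M-1)\,.
\label{ordering}
\ee
In particular, the two lowest levels on $V_{M}$ have total spin $S=N/2-M$, and
the lowest energy at spin $S$ increases strictly with $S$. The ground state
has $S=1/2$ and is at most fourfold degenerate.
\end{theorem}

Indeed, conjugation by $(-1)^{X}$ reverses the sign of the hopping on every
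bond but the last. It turns $-H$ on $V_{M}$ into $W_{M}$, with
$p_{j}=q_{j}=J_{j}/2$, $v_{j}=J_{j}$ and $u_{j}=(J_{j-1}+J_{j})/2$. The first
inequality is then part of Lemma \ref{twocopies}. The matrix $W_{M\pm1}$ is
obtained from $-H$ on $V_{M\pm1}$ by replacing the off-diagonal elements with
their absolute values. The variational principle gives
$b_{\pm}\ge-E_{1}(M\pm1)$. With $\delta_{M}=E_{1}(M-1)-E_{1}(M)$, the second
part of (\ref{gap}) now yields
\be
0\le E_{2}(M)-E_{1}(M)<\delta_{M}-\delta_{M+1}\,.
\ee
Spin reversal gives $\delta_{(N+1)/2}=0$. By downward induction,
$\delta_{M+1}\ge0$ for all $M<N/2$, and so $E_{2}(M)-E_{1}(M)<\delta_{M}$.
This is the second inequality. Finally, a multiplet with $S>N/2-M$ has a
member in $V_{M-1}$, so its energy is at least $E_{1}(M-1)$. $\Box$

\section{Complex twist}

We return to the uniform chain and prove Theorem \ref{main}. We examine in
turn the far ends of the strip, its edges, and its interior.

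\subsection{Far ends}

As $h\to+\infty$ the interaction becomes negligible:
\be
-{2\over J}\,e^{-h/N}\tilde H(\vartheta+ih)\ \longrightarrow\
e^{-i\vartheta/N}K\,,
\label{limit}
\ee
uniformly in $\vartheta$. By (\ref{JW}), $K$ is a free-fermion operator. The
joint eigenvalues of $K$ and $\T$ on $V_{M}$ are
\be
\sum_{I}e^{2\pi iI/N}\qquad\mbox{and}\qquad\prod_{I}e^{2\pi iI/N}\,,
\ee
where $I$ runs over $M$ numbers in $\mathbb{Z}+(M+1)/2$ which are distinct
modulo $N$. The real part of the corresponding eigenvalue of (\ref{limit}) is
$\sum_{I}\cos((2\pi I-\vartheta)/N)$. It is largest when the $I$'s are nearest
to $\vartheta/2\pi$. For $|\vartheta|<\pi$ the unique maximizer is
\be
I_{\alpha}=\alpha-{M+1\over2}\,,\qquad\alpha=1\,,\ldots\,,M\,,
\label{I}
\ee
which has $\T=1$. For $\vartheta=\pm\pi$ there is exactly one other maximizer,
namely $\{I_{\alpha}\pm1\}$. It has $\T=e^{\pm2\pi iM/N}\ne1$.

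Continuity of eigenvalues and compactness of $[-\pi,\pi]$ now give the
following. For all large $h$ and all $|\vartheta|\le\pi$, the restriction of
$-\tilde H(\vartheta+ih)$ to the sector $\T=1$ has a dominant eigenvalue. By
reflection, the same holds for large negative $h$.

\subsection{Edges}

Let $\phi=\pi+ih$. Conjugation by $e^{i\pi X/N}$ turns $-\tilde H(\phi)$ into
$W_{M}$, with
\be
p_{j}={J\over2}e^{h/N}\,,\qquad q_{j}={J\over2}e^{-h/N}\,,\qquad
v_{j}=u_{j}=J\Delta\,.
\ee
By Lemma \ref{twocopies}, the two leading eigenvalues of $-\tilde H(\pi+ih)$
are separated from the rest for every real $h$. Their spectral projector is
therefore continuous in $h$, and it commutes with $\T$. The two eigenvalues of
$\T$ on its range cannot change with $h$. From the limit $h\to+\infty$, they
are $1$ and $e^{2\pi iM/N}$.

By (\ref{U}), the antilinear map $\psi\mapsto U^{-1}\bar\psi$ commutes with
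$\tilde H(\pi+ih)$, and it maps the first of these sectors onto the second.
The two leading eigenvalues are thus complex conjugates. Complex conjugation
transfers these statements to the edge $\vartheta=-\pi$. Since
$G(-\pi)=G(\pi)U^{-1}$, this proves part (b) of the Theorem.

We have also learned that on both edges the sector $\T=1$ has a dominant
eigenvalue, and that no eigenvalue in another sector has a larger real part.

\subsection{Interior}

The next Lemma shows that dominance propagates inward from a closed
contour.\footnote{The proof rests on the familiar link between crossings of
leading eigenvalues and zeros of partition functions \cite{bkw}.}

\begin{lemma}\label{inward}
Let $L(\phi)$ be a matrix which is holomorphic near a closed rectangle
$\Omega$. If it has a dominant eigenvalue at every point of $\partial\Omega$,
then it has one at every point of $\Omega$.
\end{lemma}

To prove this, let $\ell(\phi)$ be the dominant eigenvalue on
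$\partial\Omega$. It is continuous, and its real part exceeds those of the
other eigenvalues by at least some $\epsilon>0$. If $L$ is a $D\times D$
matrix, then on $\partial\Omega$
\be
Z_{\beta}\equiv\tr e^{\beta L}=e^{\beta\ell}(1+r_{\beta})\,,\qquad
|r_{\beta}|\le De^{-\beta\epsilon}\qquad(\beta\ge0)\,.
\ee
For large $\beta$, the function
$g_{\beta}=\ell+\beta^{-1}\log(1+r_{\beta})$ is single-valued on
$\partial\Omega$, and $Z_{\beta}=e^{\beta g_{\beta}}$ there. By the argument
principle, $Z_{\beta}$ has no zeros in $\Omega$. Thus $g_{\beta}$ extends
holomorphically to $\Omega$, as a branch of $\beta^{-1}\log Z_{\beta}$. As
$\beta\to\infty$, the $g_{\beta}$ converge uniformly on the boundary, and
hence in $\Omega$. The limit is a holomorphic extension of $\ell$, which we
denote by the same letter.

We use the maximum principle twice more. The function $\det(\ell-L)$ vanishes
on the boundary, so $\ell$ is an eigenvalue everywhere in $\Omega$. Likewise,
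the bound on $r_{\beta}=\tr e^{\beta(L-\ell)}-1$ extends to $\Omega$:
\be
\Big|\sum_{\ell'}e^{\beta(\ell'-\ell)}\Big|\le De^{-\beta\epsilon}\qquad
\mbox{for all }\beta\ge0\,,
\label{others}
\ee
where $\ell'$ runs over the remaining $D-1$ eigenvalues. Fix a point, and let
$s$ be the largest value of $\re(\ell'-\ell)$ there. The sum in
(\ref{others}), multiplied by $e^{-\beta s}$, differs by $o(1)$ from a nonzero
trigonometric sum in $\beta$. Such a sum has positive mean square and does not
tend to zero. Hence $s\le-\epsilon$, and $\ell$ is dominant. $\Box$

We apply the Lemma to $-\tilde H(\phi)$ in the sector $\T=1$, on the
rectangles $|\vartheta|\le\pi$, $|h|\le h_{0}$ with $h_{0}$ large. Its
hypothesis was verified in Sections 4.1 and 4.2. We conclude that this sector
has a dominant eigenvalue $-E(\phi)$ in the whole closed strip. Being simple,
it is holomorphic.

It remains to compare with the other sectors. Let $m(\phi)$ be the largest
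real part of an eigenvalue of $-\tilde H(\phi)$ with $\T\ne1$. The logarithm
of the spectral radius of a holomorphic matrix is subharmonic
\cite{vesentini}. Applied to $e^{-\tilde H}$, this shows that
\be
y(\phi)=m(\phi)+\re E(\phi)
\ee
is subharmonic in the strip. It is continuous, it is nonpositive on the edges,
and it is $O(e^{|h|/N})$. Since $1/N<2/5<1/2$, for any $\varepsilon>0$ the
function
\be
y(\phi)-\varepsilon\cos{2\vartheta\over5}\,\cosh{2h\over5}
\ee
is negative on the edges and tends to $-\infty$ as $|h|\to\infty$. It is
therefore nonpositive, and letting $\varepsilon\to0$ gives $y\le0$. By Section
4.1, $y(ih)<0$ for large $h$. The strong maximum principle then gives $y<0$ in
the open strip. This completes the proof of Theorem \ref{main}. $\Box$

\subsection{Momentum and energy}

For odd $N$ we have $G(\pm\pi)=U^{(N\pm1)/2}$. By (\ref{U}), the shift acts on
the two ground states in Theorem \ref{main}(b) as $e^{-2\pi ik/N}$, with
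$k=M(N\pm1)/2$. This is the rule conjectured in \cite{bhss}.

\begin{corollary}[$k$-rule]
For odd $N$ and any $\Delta>0$, the lowest level of the periodic chain on
$V_{M}$ is exactly twofold degenerate, with
\be
k\equiv\pm M\,{N+1\over2}\pmod N\,.
\ee
For $\Delta=1$, the absolute ground state consists of exactly two spin $1/2$
doublets, with $k\equiv\pm\lfloor(N+1)/4\rfloor$.
\end{corollary}

The last sentence follows from Theorem \ref{odd} on setting $M=(N-1)/2$. It
was asked in \cite{bhss} at which anisotropy the rule breaks down. For spin
$1/2$, we see that it holds at every finite positive $\Delta$.

Having allowed complex twists, we also get a strong constraint on the energy
at real twist.

\begin{corollary}
For $\Delta>0$ there is a nonzero positive measure $\mu$ on $[1,\infty)$, with
$\int d\mu(s)/s=2E''(0)$, such that
\be
E(\phi)=E(0)-\int\log\left(1-{\sin^{2}(\phi/2)\over s}\right)d\mu(s)\,,
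\qquad|\re\phi|<\pi\,.
\label{integral}
\ee
\end{corollary}

Indeed, transposition takes $\kappa$ to $\kappa^{-1}$. The coefficients of the
characteristic polynomial of $H(\phi)$ are therefore polynomials in
$x=\sin^{2}(\phi/2)$. Let $w(x)$ be the largest real part of an eigenvalue of
$-H(\phi)$. It is subharmonic on $\C$, by \cite{vesentini} applied to the
exponential of the companion matrix. By (\ref{Htilde}) it is unbounded and
$O(|x|^{1/N})$. The open strip is mapped onto $\C\setminus[1,\infty)$, where
$w=-\re E$ is harmonic by Theorem \ref{main}. Now a subharmonic function of
order less than one, harmonic near the origin, equals
$w(0)+\int\log|1-x/s|\,d\mu(s)$, where $\mu$ is its Riesz measure
(\cite{hk}, Ch.~4). This gives the real part of (\ref{integral}). Both sides
are holomorphic and agree at $\phi=0$, so they are equal. $\Box$

Expanding the logarithm, we find
\be
E(\phi)-E(0)=\sum_{n\ge1}{\mu_{n}\over n}\sin^{2n}{\phi\over2}\,,\qquad
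2E''(0)=\mu_{1}\ge\mu_{2}\ge\cdots>0\,,
\ee
for real $|\phi|<\pi$, where $\mu_{n}=\int s^{-n}d\mu$. Thus the ground-state
energy increases strictly on $[0,\pi]$, and for $0<\phi<\pi$
\be
2E''(0)\sin^{2}{\phi\over2}<E(\phi)-E(0)\le-4E''(0)\log\cos{\phi\over2}\,.
\ee
Moreover, for $|\phi|\le r<\pi$ the integrand in (\ref{integral}) is bounded
by a constant times $1/s$. Cauchy's estimate gives
$|E^{(n)}(0)|\le C_{r}\,n!\,r^{-n}E''(0)$ for $n\ge1$, with $C_{r}$
independent of $N$, $M$ and $\Delta$.\footnote{Up to normalization, these
derivatives are the nonlinear Drude weights \cite{wo}, and $E''(0)$ is the
spin stiffness.}

\section{Algebraic Bethe Ansatz}

We can now identify the ground state. In this Section $\phi$ is real,
$\Delta\ge0$, and $M\le N/2$; larger $M$ is obtained by spin reversal. Write
\be
\Delta=\cos\gamma\,,\qquad\sh u={\sinh\gamma u\over\gamma}\,,
\ee
with $0\le\gamma\le\pi/2$ for $\Delta\le1$, and $\gamma=i\eta$, $\eta>0$, for
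$\Delta>1$. The function $\sh u$ is analytic in $\Delta$, and reduces to $u$
at $\Delta=1$. Note that
\be
\sh(\lambda\pm in/2)\ne0\qquad\mbox{for real $\lambda$ and $n=1,2,3$}\,.
\label{nonzero}
\ee
We use the operators $A$, $B$, $C$, $D$ and the all-up state $\omega_{+}$ of
\cite{primer}, built from the $R$ matrix with weights $a=\sh(\lambda+i)$,
$b=\sh\lambda$, $c=\sh i$. The transfer matrix which commutes with (\ref{H})
is $A+\kappa D$.

For $n=1,2$ and real $\lambda$, let $\theta_{n}$ be the continuous odd
function defined by
\be
e^{-i\theta_{n}(\lambda)}=-{\sh(\lambda+in/2)\over\sh(\lambda-in/2)}\,.
\ee
With the quantum numbers (\ref{I}), the Bethe Ansatz equations read
\be
F_{\alpha}\equiv N\theta_{1}(\lambda_{\alpha})
-\sum_{\beta=1}^{M}\theta_{2}(\lambda_{\alpha}-\lambda_{\beta})
-2\pi I_{\alpha}-\phi=0\,,\qquad\alpha=1\,,\ldots\,,M\,.
\label{BAE}
\ee

\begin{theorem}\label{bethe}
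Let $\Delta>0$ and $-\pi\le\phi\le\pi$. Eqs.~(\ref{BAE}) have a real solution
for which
\be
\Psi=B(\lambda_{1})\cdots B(\lambda_{M})\,\omega_{+}
\ee
is nonzero and is a ground state of $H(\phi)$ on $V_{M}$, with energy
\be
E=-J\sum_{\alpha=1}^{M}\left(\Delta+\cos\theta_{1}(\lambda_{\alpha})\right)\,.
\label{energy}
\ee
For $|\phi|<\pi$ it is the only ground state. The solutions for $\phi=\pi$ and
$\phi=-\pi$ give the two ground states of $H(\pi)$. If $\Delta\le1$, the real
solution is unique.
\end{theorem}

For example, the lowest states of the periodic XXX chain of odd length are
given by
\be
N\arctan2\lambda_{\alpha}
-\sum_{\beta=1}^{M}\arctan(\lambda_{\alpha}-\lambda_{\beta})
=\pi I_{\alpha}\pm{\pi\over2}\,,
\ee
and (\ref{energy}) becomes
$E=-\frac J2\sum_{\alpha}(\lambda_{\alpha}^{2}+\frac14)^{-1}$.

The proof follows the strategy of Yang and Yang, which is continuation from
$\Delta=0$.\footnote{Existence of real roots is classical in the untwisted
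case \cite{yy}, \cite{kozlowski}, \cite{dkkmt}. We include the argument in
order to cover all twists. The ingredient which was previously missing is the
absence of level crossings, supplied by Theorem \ref{main}.} We need three
standard facts. Set
\be
Q(u)&=&\prod_{\beta=1}^{M}\sh(u-\lambda_{\beta})\,,\non\\
\Lambda(u)&=&{\sh^{N}(u+{i\over2})\,Q(u-i)
+\kappa\sh^{N}(u-{i\over2})\,Q(u+i)\over Q(u)}\,.
\ee
Suppose that the $\lambda_{\alpha}$ are real, solve (\ref{BAE}), and satisfy
$\sh(\lambda_{\alpha}-\lambda_{\beta})\ne0$ for $\alpha\ne\beta$. First,
$H(\phi)\Psi=E\Psi$ with $E$ given by (\ref{energy}) \cite{primer},
\cite{kbi}. Second, for generic $u_{1},\ldots,u_{M}$, Slavnov's formula
\cite{slavnov} states that
\be
\omega_{+}^{\dagger}\,C(u_{1})\cdots C(u_{M})\,\Psi
=c_{1}\,{\det\left(\partial\Lambda(u_{\alpha})/\partial\lambda_{\beta}\right)
\over\det\left(1/\sh(u_{\alpha}-\lambda_{\beta})\right)}\,,
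\label{slavnov}
\ee
where $c_{1}\ne0$ does not depend on the $u$'s. Third, since
$C(\lambda)=-B(\lambda)^{\dagger}$ for real $\lambda$, the Gaudin-Korepin
formula \cite{korepin} gives
\be
\|\Psi\|^{2}=c_{2}\det\left(\partial F_{\alpha}/\partial\lambda_{\beta}\right)
\label{gaudin}
\ee
with a finite constant $c_{2}$.

\subsection{The roots neither collide nor escape}

Consider any real solution of (\ref{BAE}). If
$\lambda_{\alpha}=\lambda_{\beta}$, then $I_{\alpha}=I_{\beta}$ and so
$\alpha=\beta$. For $\Delta>1$ we must also exclude
$\lambda_{\alpha}-\lambda_{\beta}=m\pi/\eta$ with an integer $m\ne0$. Since
$\theta_{n}(\lambda+\pi/\eta)=\theta_{n}(\lambda)+2\pi$, this would give
$|I_{\alpha}-I_{\beta}|=|m|(N-M)\ge M$, which is impossible. Thus the three
facts apply to every real solution.

We next show that real solutions are bounded on compact subsets of
$\{0\le\Delta\le1,\ |\phi|\le\pi\}$ which avoid the two points $\Delta=0$,
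$\phi=\pm\pi$. For $0<\gamma\le\pi/2$,
\be
\theta_{n}(\lambda)=2\arctan\left(\tanh\gamma\lambda\,
\cot{n\gamma\over2}\right)\,,
\ee
and $\theta_{n}(\lambda)=2\arctan(2\lambda/n)$ for $\gamma=0$. Hence
$\theta_{n}\to\pi-n\gamma_{0}$ if $\lambda\to+\infty$ and
$\gamma\to\gamma_{0}$, including the case $\gamma_{0}=0$. Suppose that along a
sequence with $(\gamma,\phi)\to(\gamma_{0},\phi_{0})$, exactly $r\ge1$ roots
tend to $+\infty$ and the others stay bounded above. Add the equations for
those $r$ roots. Their mutual phases cancel, and their quantum numbers sum to
at most $r(M-r)/2$. Dividing by $r$, we obtain in the limit
\be
N(\pi-\gamma_{0})-(M-r)(\pi-2\gamma_{0})\le\pi(M-r)+\phi_{0}\,,
\ee
that is,
\be
\phi_{0}\ge(\pi-\gamma_{0})(N-2M+2r)\ge2(\pi-\gamma_{0})\,.
\ee
This forces $\gamma_{0}=\pi/2$ and $\phi_{0}=\pi$, which we have excluded.
Escape to $-\infty$ is ruled out in the same way.

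For $\Delta>1$ we have $|\theta_{n}(\lambda)-2\eta\lambda|\le\pi$.
Eqs.~(\ref{BAE}) then bound
$\eta\,[(N-M)\lambda_{\alpha}+\sum_{\beta}\lambda_{\beta}]$ for each $\alpha$.
So the roots are also bounded on compact subsets of
$\{\Delta>1,\ |\phi|\le\pi\}$.

\subsection{The Bethe state does not vanish}

Suppose that $\Psi=0$ for some real solution.\footnote{For the periodic XXX
chain, general results on Bethe vectors and discrete Wronskians can be found
in \cite{mtv}.} By (\ref{slavnov}), the functions
$\partial\Lambda(u)/\partial\lambda_{\beta}$ are linearly dependent, with
coefficients $\xi_{\beta}$ not all zero. Define
\be
\rho(u)=\sum_{\beta}\xi_{\beta}\,
{\sh'(u-\lambda_{\beta})\over\sh(u-\lambda_{\beta})}\,,\qquad
f(u)=\rho(u+\tfrac i2)-\rho(u-\tfrac i2)\,.
\ee
The linear relation takes the form
\be
\sh^{N}(u+\tfrac i2)\,Q(u-i)\,f(u-\tfrac i2)
=\kappa\sh^{N}(u-\tfrac i2)\,Q(u+i)\,f(u+\tfrac i2)\,.
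\ee
Setting $u$ near $i/2$ and using (\ref{nonzero}), we see that $f$ has a zero
of order at least $N$ at the origin. But $f$ is a rational function of
$e^{2\gamma u}$ with at most $2M$ simple poles, and it vanishes at
$e^{2\gamma u}=0$ and $\infty$. (For $\gamma=0$, it is a rational function of
$u$ with a double zero at infinity.) It thus has at least $N+2>2M$ zeros, and
must vanish identically. By (\ref{nonzero}) and Section 5.1, the $2M$ possible
poles are distinct, and the residue at $u=\lambda_{\beta}-i/2$ is
$\xi_{\beta}$. So all the $\xi_{\beta}$ vanish, a contradiction.

Hence $\Psi\ne0$. By (\ref{gaudin}), the Jacobian of Eqs.~(\ref{BAE}) is
nonzero at every real solution.

\subsection{Continuation}

Fix $|\phi|<\pi$. At $\Delta=0$ we have $\theta_{2}=0$, and $\theta_{1}$ maps
the real line bijectively onto $(-\pi/2,\pi/2)$. Since
$|2\pi I_{\alpha}+\phi|<\pi M\le\pi N/2$, Eqs.~(\ref{BAE}) have exactly one
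real solution. Its energy is $-J\sum_{\alpha}\cos((2\pi I_{\alpha}+\phi)/N)$.
By the free-fermion computation of Section 4.1, this is the lowest level, and
it is simple.

The implicit function theorem continues the solution to larger $\Delta$. The
continuation cannot stop at a finite $\Delta_{*}$. Indeed, the roots stay
bounded as $\Delta$ increases to $\Delta_{*}$, and any limit point is again a
real solution with nonzero Jacobian. Along the resulting curve, $\Psi$ is a
nonzero eigenvector whose energy is continuous in $\Delta$. By Theorem
\ref{main}, the lowest level is simple for all $\Delta>0$. The set of
$\Delta\ge0$ for which $\Psi$ is the ground state is therefore both open and
closed. It contains $0$, and so it is the whole half-line.

Now fix $\Delta>0$ and let $\phi\to\pm\pi$. Along a subsequence the roots
converge to a real solution. Its Bethe state is nonzero, has the lowest
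energy, and has the form $G(\pm\pi)\psi$ with $\T\psi=\psi$. By Section 4.2,
these are the two ground states.

Finally, for $\Delta\le1$ any real solution can be continued to $|\phi|<\pi$
and then back to $\Delta=0$. Different solutions stay different along the way,
because the Jacobian does not vanish. There is only one solution at
$\Delta=0$, which proves uniqueness. $\Box$

\section{What is left to do}

The strip in Theorem \ref{main} cannot be widened, since a second level
reaches the first at every point of its boundary. The other hypotheses may
well be weakened. We have used $\Delta>0$ to fix the sign of $Y_{j}$ in
(\ref{WW}), and our argument says nothing about $-1<\Delta<0$. Lemma
\ref{twocopies} holds for arbitrary couplings, but Section 4 needs translation
invariance to tell the two leading eigenvalues apart. We have also relied on
the Jordan-Wigner transformation, so the $k$-rule for spin greater than $1/2$
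is not proved here. Finally, we have identified only the lowest state at each
magnetization. Finding the lowest state at each momentum, for every finite
$N$, appears to require a further idea.

\end{document}
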